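\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ext}{\operatorname{Ext}}

\title{\bfseries Lens spaces and injectivity of proper branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper, we give a short proof of Zhong's recent answer to a question of Vuorinen: for $n\ge5$, compactness of the branch set forces a
  proper branched covering of the ball $B^n$ onto a domain in $\R^n$ to be injective. If the degree exceeded one, some lens space would map
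  into the end of the target, nontrivially on $H_1$ or $H_3$. Poincar\'e duality in the lens space and the Mayer--Vietoris sequence exclude
  this. The proof uses integer coefficients only and needs no spectral sequence, Tate cohomology or cohomology at infinity. We also shorten
  two steps in the proof of Zhong's companion theorem on quasiregular maps in dimension four.
\end{abstract}

\section{Introduction}\label{sec1}

Let $B^n$ be the open unit ball of $\R^n$. A \emph{branched covering} is a map that is continuous, open and discrete, and $B_f$ denotes the
set where such a map $f$ fails to be a local homeomorphism. We study branched coverings
\begin{equation}\label{eq:f}
  f:B^n\longrightarrow Y=f(B^n)\subset\R^n
\end{equation}
that are \emph{proper}, meaning that compact subsets of $Y$ have compact preimages. Vuorinen raised the following question in 1979; see
\cite[p.~193]{Vu} and the history in \cite{KLT}. Its quasiregular version is Problem~7.66 of \cite{BBH}.

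\begin{question}\label{que}
  For $n\ge3$, does compactness of $B_f$ force a proper branched covering \eqref{eq:f} to be injective?
\end{question}

The map $z\mapsto z^2$ explains why $n=2$ is left out. Kauranen, Luisto and Tengvall \cite{KLT} gave a positive answer for $n=3$, and for
every $n$ when $B_f$ is empty. They showed that a noninjective map creates torsion in the fundamental group of $Y$ near infinity, which cannot
happen in $\R^3$. Zhong \cite{Zh} then settled all dimensions $n\ge5$, as well as the quasiregular case in dimension four. Our purpose is to
prove his main result more simply.

\subsection{Main results and proof strategy}

The main result is \cite[Theorem~1]{Zh}. As in that paper, the proof also covers the case $n=3$ of \cite{KLT}.

\begin{maintheorem}\label{thm1}
  Suppose that $n\ge5$ or $n=3$. Every proper branched covering $f:B^n\to f(B^n)\subset\R^n$ with compact branch set is a homeomorphism.
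\end{maintheorem}

The four-dimensional companion is \cite[Theorem~2]{Zh}.

\begin{maintheorem}\label{thm2}
  Every proper nonconstant quasiregular map $f:B^4\to f(B^4)\subset\R^4$ with compact branch set is a quasiconformal homeomorphism.
\end{maintheorem}

\emph{To prove Theorem~\ref{thm1}, we test the end of $Y$ with maps from familiar spaces instead of computing its cohomology.} Over the
complement $Z=Y\setminus K$ of a large continuum, $f$ is the quotient by a free action of a group $G$ of order $d=\deg f$. Since spherical
shells are $(n-2)$-connected, every free $G$-complex of dimension $n-1$ maps equivariantly into $f^{-1}(Z)$, and the same holds for subgroups.
We use this twice. First we map in a skeleton of a contractible complex. The winding number about a point of $K$ then gives a surjection
$H_{n-1}(G)\to\Z/d$. If $d>1$, it follows that some subgroup $T$ of prime order survives in $H_{a-1}(G)$, where $a\in\{2,4\}$ divides $n$.
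Next we map in a sphere, and obtain a map from the lens space $\Sph^{n-1}/T$ to $Z$ that is nonzero on $H_{a-1}$. One cap product shows that
this map is zero on $H_{a-1}$ both in $Y$ and in $\Sph^n\setminus K$, contrary to the Mayer--Vietoris sequence.

\emph{For Theorem~\ref{thm2} we keep Zhong's strategy} and its deep inputs, the theorems of Perelman and of Donaldson and Sullivan. A lens
space replaces local Smith theory, and an action by rotations outside the ball replaces the theory of quasiconformal manifolds with boundary.
Section~\ref{sec7}, which contains this proof, is not needed for Theorem~\ref{thm1}.

\subsection{Relation of the tools to the existing literature}

Three ideas in the proof of Theorem~\ref{thm1} come from \cite{Zh}: the group $G$, which builds on the saturated domains of \cite{KLT}; the
choice of a prime with period two or four; and the use of the two sides of $Z$ in $\Sph^n$. In \cite{Zh} these are connected by a direct
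limit of Cartan--Leray spectral sequences, units in localized Tate cohomology, Swan's period formulas, the rational acyclicity of $Y$ and of
its possibly wild complement, and Bockstein products with Pr\"ufer coefficients. Propositions~\ref{prop:wind} and~\ref{prop:obs}, together
with a transfer computation, take the place of all these tools.

Building equivariant maps cell by cell is a standard device, familiar from Borsuk--Ulam theorems \cite{Do}. Playing the two sides of a
hypersurface against duality goes back to Hantzsche \cite{Han}; see \cite{Ka} for related embedding questions about spherical manifolds.
Lemma~\ref{lem:group} is not new. It follows from the Artin--Tate theory of periodic groups \cite[Section~XII.11]{CE} and Swan's theorems
\cite{Sw}, as in \cite[Lemma~4.4]{Zh}, but we prove it directly.

\section{Degree, duality and lens spaces}\label{sec2}

We collect the standard facts that will be used. Homology and cohomology are singular, with integer coefficients unless stated otherwise.

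\subsection{Degree and duality}

Let $f$ be a proper branched covering as in \eqref{eq:f}. After composing $f$ with a reflection if necessary, its local indices $i(x,f)$ are
positive, equal one off $B_f$, and have the same finite sum $d$ over every fiber \cite[Theorem~5.5]{Va66}, \cite[Section~I.4]{Ri}. Over
$Y\setminus f(B_f)$ the map is a $d$-sheeted covering. If $d=1$, then $f$ is injective and open, hence a homeomorphism.

Put $y_0=f(0)$, and let $w:H_{n-1}(\R^n\setminus\{y_0\})\to\Z$ be the winding number. We apply $w$ also to classes in subsets of
$\R^n\setminus\{y_0\}$. If the shell $A_r=\{r<|x|<1\}$ misses $f^{-1}(y_0)$, then the image of a concentric sphere in $A_r$ has winding
number $\sum_{f(x)=y_0}i(x,f)=d$. Such a sphere generates $H_{n-1}(A_r)$, so
\begin{equation}\label{eq:wind}
  w\bigl(f_*H_{n-1}(A_r)\bigr)=d\Z .
\end{equation}

We need Alexander duality in one degree only \cite[Section~6.2]{Sp}. For a nonempty compact set $D\subsetneq\Sph^n=\R^n\cup\{\infty\}$, it
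identifies $H_{n-1}(\Sph^n\setminus D)$ with the continuous functions $D\to\Z$ modulo constants. Thus
\begin{equation}\label{eq:alex}
  H_{n-1}(\Sph^n\setminus D)\text{ is torsion free, and is zero if $D$ is connected.}
\end{equation}

\subsection{Finite groups and lens spaces}\label{sec:groups}

For a finite group $G$ with classifying space $BG$, write $H_i(G)=H_i(BG)$. A principal $G$-bundle $X'\to X'/G$ has a classifying map
$X'/G\to BG$. Suppose that $H\le G$, that $X\to X/H$ is a principal $H$-bundle, and that $X\to X'$ is $H$-equivariant. Then $X'$ pulls back to
$G\times_HX$ over $X/H$, so the two composites
\begin{equation}\label{eq:class}
  X/H\to X'/G\to BG\qquad\text{and}\qquad X/H\to BH\to BG
\end{equation}
are homotopic.

We use the transfer $H_i(G)\to H_i(H)$ and its double coset formula \cite[Proposition~III.9.5]{Br}. A $p$-group with exactly one subgroup of
order $p$ is cyclic or generalized quaternion \cite[Theorem~IV.4.3]{Br}. For $i>0$, the homology $H_i$ of a cyclic group vanishes unless $i$
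is odd, and that of a generalized quaternion group is killed by $2$ unless $i\equiv3\pmod4$ \cite[Section~XII.7]{CE}.

Let $T$ have prime order $p$. Then $H_i(T)\cong\Z/p$ for odd $i$, and $H^*(T)=\Z[x]/(px)$ with $x$ of degree two. For even $n$, let $T$ act
on $\Sph^{n-1}\subset\mathbb C^{n/2}$ by $p$th roots of unity. The \emph{lens space} $L=\Sph^{n-1}/T$ is a closed oriented manifold and is
the $(n-1)$-skeleton of a model of $BT$ \cite[Example~2.43]{Hat}. Hence, for even $a$ with $0<a<n$,
\begin{equation}\label{eq:lens}
  H_{a-1}(L)=H_{a-1}(T)\cong\Z/p,\qquad H^a(L)=\Ext(H_{a-1}(L),\Z)=\langle x^{a/2}\rangle .
\end{equation}

\section{The group at infinity}\label{sec3}

From now on $n\ge3$ and $B_f$ is compact. For $0<r<1$ put
\[
  K_r=f(\{|x|\le r\}),\qquad Z_r=Y\setminus K_r,\qquad C_r=f^{-1}(Z_r).
\]
The set $K_r$ is compact and connected. The set $C_r$ is a union of fibers, and its complement in $B^n$ is compact by properness. Therefore
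\begin{equation}\label{eq:shell}
  A_s\subset C_r\subset A_r\qquad\text{for all $s$ close enough to $1$.}
\end{equation}
The following is a variant of \cite[Proposition~3.2]{Zh}. We do not need $C_t$ to be connected.

\begin{proposition}\label{prop:G}
  For some $t<1$, the map $f:C_t\to Z_t$ is a principal bundle for a group $G$ of order $d$.
\end{proposition}

\begin{proof}
  Choose $r<s<t$ with $f(B_f)\subset K_r$, $A_s\subset C_r$ and $A_t\subset C_s$. As $A_s$ is simply connected, $f|_{A_s}$ has exactly $d$
  lifts $g:A_s\to C_r$ through the covering $f:C_r\to Z_r$. Their values at any $x\in A_s$ are the $d$ distinct points of the fiber
  through $x$.

  If $g$ and $h$ are lifts, then $h(A_t)\subset C_s\subset A_s$. So $g\circ h$ is a lift of $f$ on the connected set $A_t$, and agrees there
  with one of the $d$ lifts. The restrictions of the lifts to $C_t$ thus form a set $G$ of $d$ self-maps that contains the identity and is
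  closed under composition. Distinct lifts differ at every point, so $g\mapsto g\circ h$ is injective, hence bijective, on $G$. It follows
  that $G$ is a group. It acts freely and transitively on each fiber.
\end{proof}

Fix radii $t\le r_0<r_1<\dots<r_{n-1}<1$ such that $A_{r_0}$ misses $f^{-1}(y_0)$ and
\begin{equation}\label{eq:chain}
  C_{r_{j+1}}\subset A_{r_{j+1}}\subset C_{r_j}\qquad(0\le j\le n-2).
\end{equation}
Write $K,Z,C$ for the sets with index $r_0$, and $K',Z',C'$ for those with index $r_{n-1}$.

\begin{lemma}\label{lem:ext}
  Let a finite group $H$ act on a space $X_0$, and let $X_0\supset\dots\supset X_m$ be nonempty invariant sets. Suppose that each inclusion
  $X_{j+1}\to X_j$ factors through an $(m-1)$-connected space. If $E$ is a free $H$-CW complex of dimension at most $m$ and $E'$ is an
  invariant subcomplex, possibly empty, then every equivariant map $E'\to X_m$ extends to an equivariant map $E\to X_0$.
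\end{lemma}

\begin{proof}
  We extend over the $i$-skeleton with values in $X_{m-i}$, by induction on $i$. As the action is free, it suffices to treat one cell in each
  orbit and translate. New vertices can be sent anywhere in $X_m$. For $1\le i\le m$, the boundary of an $i$-cell gives a map
  $\Sph^{i-1}\to X_{m-i+1}$, which is null-homotopic in $X_{m-i}$ and so extends over the cell.
\end{proof}

Shells are $(n-2)$-connected. By \eqref{eq:chain}, the lemma applies to every subgroup of $G$, with $m=n-1$, $X_0=C$ and $X_m=C'$.

\section{Winding numbers and periodicity}\label{sec4}

\begin{proposition}\label{prop:wind}
  The group $H_{n-1}(G)$ maps onto $\Z/d$.
\end{proposition}

\begin{proof}
  Take the closed cubes of a grid in $\R^n$ that meet $K'$, with the grid so fine that they lie in $Y$. The sum of their oriented boundaries
  is a cycle $z$ with $w(z)=1$, carried by a finite $(n-1)$-dimensional complex $\Sigma\subset Z'$. The preimage $f^{-1}(\Sigma)\subset C'$ is
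  a free $G$-CW complex. Attach free orbits of cells to it to obtain a contractible complex $E$. Then $E/G$ is a model of $BG$, and its
  $(n-1)$-skeleton $X$ contains $\Sigma$.

  By Lemma~\ref{lem:ext}, the inclusion of $f^{-1}(\Sigma)$ extends to an equivariant map from the $(n-1)$-skeleton of $E$ to $C$. This
  induces $\psi:X\to Z$, equal to the inclusion on $\Sigma$. The homomorphism $w\psi_*:H_{n-1}(X)\to\Z$ is onto, since it sends $z$ to $1$.

  Now $H_{n-1}(G)$ is the quotient of $H_{n-1}(X)$ by the attaching spheres of the $n$-cells. The image under $\psi$ of each such sphere lifts
  to $C\subset A_{r_0}$, so its winding number is divisible by $d$, by \eqref{eq:wind}. Hence $w\psi_*$ modulo $d$ descends to $H_{n-1}(G)$.
\end{proof}

\begin{lemma}\label{lem:group}
  Let $G$ be a group of order $d>1$ such that $H_{n-1}(G)$ maps onto $\Z/d$. Then there are a divisor $a\in\{2,4\}$ of $n$ and a subgroup $T$
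  of prime order for which $H_{a-1}(T)\to H_{a-1}(G)$ is nonzero.
\end{lemma}

\begin{proof}
  For $H\le G$, multiplication by $[G:H]$ on $H_{n-1}(G)$ factors through $H_{n-1}(H)$, by transfer. So if an integer $m$ kills $H_{n-1}(H)$,
  then $d$ divides $m[G:H]$. In other words,
  \begin{equation}\label{eq:exp}
    |H|\text{ divides every integer that kills }H_{n-1}(H).
  \end{equation}

  Let $p$ be the least prime dividing $d$, let $P$ be a Sylow $p$-subgroup, and let $T$ be a central subgroup of $P$ of order $p$. A second
  subgroup of order $p$ in $P$ would generate with $T$ a copy of $\Z/p\times\Z/p$. By the K\"unneth formula, $p$ kills the homology of this
  group in positive degrees, contrary to \eqref{eq:exp}. Thus $T$ is the only subgroup of order $p$ in $P$, and $P$ is cyclic or generalized
  quaternion. Put $a=2$ in the first case and $a=4$ in the second. The homology of these groups, recalled in Section~\ref{sec:groups}, and
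  \eqref{eq:exp} with $H=P$ show that $a$ divides $n$.

  Next we check that $\iota:H_{a-1}(T)\to H_{a-1}(P)$ is nonzero. Regard $P$ as a subgroup of the group $\Sph^{a-1}$ of unit complex numbers
  or unit quaternions. A model of $BP$ is obtained from $\Sph^{a-1}/P$ by attaching one $a$-cell along the quotient map, and then cells of
  higher dimension. So the fundamental class of $\Sph^{a-1}/P$ has order $|P|$ in $H_{a-1}(P)$. The covering $\Sph^{a-1}/T\to\Sph^{a-1}/P$ has
  degree $|P|/p$, and hence $\iota\ne0$ by \eqref{eq:class}.

  Finally, follow $H_{a-1}(T)\to H_{a-1}(G)$ by the transfer to $H_{a-1}(P)$. The double coset formula writes this composite as a sum over the
  $T$-orbits in $G/P$. The term of a free orbit factors through $H_{a-1}$ of the trivial group and vanishes. The term of a fixed coset $gP$ is
  induced by the homomorphism $T\to P$, $\tau\mapsto g^{-1}\tau g$. By uniqueness of $T$ this is an automorphism of $T$. Its order divides
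  both $p-1$ and $d$, so it is the identity by the choice of $p$. The composite is therefore $k\iota$, where $k$ is the number of fixed
  cosets. Since $k\equiv[G:P]\not\equiv0\pmod p$, it is nonzero.
\end{proof}

\section{An ambient lens space obstruction}\label{sec5}

In this section $a$ is an even divisor of $n$ with $0<a<n$, and $L=\Sph^{n-1}/T$ is the lens space of a group $T$ of prime order $p$.

\begin{lemma}\label{lem:cap}
  If a map $\varphi$ from $L$ to a space $V$ satisfies $\varphi_*[L]=0$, then $\varphi_*$ is zero on $H_{a-1}(L)$.
\end{lemma}

\begin{proof}
  Otherwise $\varphi_*$ is injective on $H_{a-1}(L)\cong\Z/p$, and so
  \[
    \Ext(H_{a-1}(V),\Z)\longrightarrow\Ext(H_{a-1}(L),\Z)=H^a(L)
  \]
  is onto. By naturality of the universal coefficient sequence, $x^{a/2}=\varphi^*u$ for some $u\in H^a(V)$. Put $v=u^{n/a-1}$. Then
  $\varphi^*v$ generates $H^{n-a}(L)$ by \eqref{eq:lens}, so its Poincar\'e dual $[L]\frown\varphi^*v$ generates $H_{a-1}(L)$. But
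  \[
    \varphi_*\bigl([L]\frown\varphi^*v\bigr)=\varphi_*[L]\frown v=0,
  \]
  a contradiction.
\end{proof}

\begin{proposition}\label{prop:obs}
  Every map $\varphi:L\to Z$ is zero on $H_{a-1}(L)$.
\end{proposition}

\begin{proof}
  The open sets $Y$ and $U=\Sph^n\setminus K$ cover $\Sph^n$ and intersect in $Z$. We claim that $\varphi_*[L]$ vanishes in each of them.
  Since $K$ is connected, $H_{n-1}(U)=0$ by \eqref{eq:alex}. The composite $\Sph^{n-1}\to L\to Z$ lifts to $C$, so as a map into $Y$ it
  factors through $B^n$. Thus $p\,\varphi_*[L]=0$ in $H_{n-1}(Y)$, and this group is torsion free by \eqref{eq:alex}. The claim follows.

  By Lemma~\ref{lem:cap}, $\varphi_*H_{a-1}(L)$ lies in the kernel of the last arrow in the Mayer--Vietoris sequence
  \[
    H_a(\Sph^n)\longrightarrow H_{a-1}(Z)\longrightarrow H_{a-1}(Y)\oplus H_{a-1}(U).
  \]
  That kernel is zero because $0<a<n$.
\end{proof}

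\section{Injectivity outside dimension four}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm1}]
  Suppose that $d>1$. Proposition~\ref{prop:wind} and Lemma~\ref{lem:group} give a divisor $a\in\{2,4\}$ of $n$ and a subgroup $T\le G$ of
  prime order with $H_{a-1}(T)\to H_{a-1}(G)$ nonzero. In particular $n$ is even, so $n\ge6$ and $a<n$.

  Lemma~\ref{lem:ext} gives a $T$-equivariant map $\Sph^{n-1}\to C$, which induces $\varphi:L\to Z$. By \eqref{eq:class} and \eqref{eq:lens},
  the composite
  \[
    H_{a-1}(T)=H_{a-1}(L)\xrightarrow{\ \varphi_*\ }H_{a-1}(Z)\longrightarrow H_{a-1}(G)
  \]
  is induced by the inclusion of $T$ and is therefore nonzero. This contradicts Proposition~\ref{prop:obs}. Hence $d=1$, and $f$ is a
  homeomorphism.
\end{proof}

\begin{remark}
  For $n=4$ the argument fails only when $a=4$. For a four-dimensional counterexample to Question~\ref{que}, the group $G$ would thus have
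  generalized quaternion Sylow $2$-subgroups, and the degree would be divisible by $8$. We do not decide whether one exists.
\end{remark}

\section{Quasiregular maps in dimension four}\label{sec7}

A \emph{quasiconformal manifold} is a manifold with an atlas whose transition maps are locally quasiconformal. We use the following published
results.

\begin{enumerate}[label=(Q\arabic*)]
  \item\label{Q1} Let $g:A_r\to B^4$ be a quasiconformal embedding whose image contains some $A_s$, with $|g(x)|\to1$ exactly when $|x|\to1$.
  Then $g$ extends to an embedding of $A_r\cup\Sph^3$ that restricts to a quasiconformal homeomorphism of $\Sph^3$. A homeomorphism between
  open sets of $\R^4$ that is quasiconformal off $\Sph^3$ is quasiconformal \cite[Sections~17 and~35]{Va71}.
  \item\label{Q2} A closed three-manifold with finite fundamental group is homeomorphic to $\Sph^3/\Gamma$ for a finite group
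  $\Gamma\subset\mathrm{SO}(4)$ acting freely (Perelman; see \cite{MT}). If $\Gamma\ne1$ and $H_1(\Sph^3/\Gamma)=0$, this is the Poincar\'e
  sphere \cite[Chapter~7]{Wo}, which bounds a smooth compact simply connected four-manifold with intersection form $\pm E_8$ \cite{GS}.
  \item\label{Q3} Homeomorphic closed quasiconformal three-manifolds are quasiconformally homeomorphic (Sullivan; see
  \cite[Corollary~4.5]{TV81}). Every quasiconformal homeomorphism of $\Sph^3$ extends to a homeomorphism of the closed ball that is
  quasiconformal in $B^4$ \cite{TV82}.
  \item\label{Q4} No closed simply connected quasiconformal four-manifold has intersection form $\pm E_8$ \cite[Section~7(ii)]{DS}.
\end{enumerate}

Steps 3 and 4 below are condensed from \cite[Section~7]{Zh}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
  By Reshetnyak's theorem \cite{Ri}, $f$ is a branched covering, so Section~\ref{sec3} applies, and it suffices to prove that $d=1$. Each
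  $g\in G$ is locally of the form $f^{-1}\circ f$ and hence quasiconformal. It preserves every $C_r$ with $r\ge r_0$. By \eqref{eq:shell}
  and~\ref{Q1}, the action extends continuously to $C\cup\Sph^3$ and is quasiconformal on $\Sph^3$.

  \emph{Step 1: the action on $\Sph^3$ is free.} Otherwise a subgroup $T$ of prime order fixes some $\xi\in\Sph^3$. For small $\varepsilon$
  the convex set $U_\varepsilon=\{x\in B^4:|x-\xi|<\varepsilon\}$ lies in $C$. The $T$-invariant set $\bigcap_{g\in T}gU_\varepsilon$ lies in
  $U_\varepsilon$ and, by continuity at $\xi$, contains some $U_\delta$. Lemma~\ref{lem:ext}, applied with $m=5$ to a chain of these invariant
  sets, gives a $T$-equivariant map $\Sph^5\to C$. By \eqref{eq:class}, the surjection $H_5(\Sph^5/T)\to H_5(T)\ne0$ then factors through
  $H_5(C/T)$. This is impossible, since $C/T$ is a four-manifold.

  \emph{Step 2: enlarging $Y$.} The quotient $M=\Sph^3/G$ is a closed quasiconformal three-manifold. By \ref{Q2} and~\ref{Q3}, a
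  quasiconformal homeomorphism of $\Sph^3$ conjugates the boundary action to an action by rotations. We may take it to preserve orientation.
  Extend it over the ball by~\ref{Q3} and use it to change variables in the source. The map $f$ remains quasiregular, $B^4\setminus C$ remains
  compact, and $G$ now acts on $\Sph^3$ by rotations. Let $G$ act on $\{|x|\ge1\}$ by the same rotations. This gives a free action on the open
  set $\Omega=C\cup\{|x|\ge1\}$, which is quasiconformal by~\ref{Q1}.

  Glue $\Omega/G$ to $Y$ by identifying the open sets $C/G$ and $Z$ through $f$. The result $Y'$ is Hausdorff, because the preimage of a
  compact subset of $Y$ stays away from $\Sph^3$. Its transition maps are branches of $f$ and elements of $G$, so $Y'$ is a quasiconformal
  manifold. The image $W=Y\cup M$ of the closed ball is a compact topological manifold with boundary $M$, and
  $Y'\setminus W=M\times(1,\infty)$ has its standard smooth structure.

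  \emph{Step 3: the topology of $W$.} Lift $f$ to a map $F:B^4\to\widetilde Y$ into the universal cover. This map is proper and open, hence
  onto. So $\widetilde Y\to Y$ has finitely many sheets, and $F$ has nonzero degree. By Poincar\'e duality, a proper map of nonzero degree is
  onto in rational homology. Thus $\widetilde Y$ is rationally acyclic, and so is the compact universal cover $\widetilde W$, whose interior
  it is. By the Lefschetz theorem every deck transformation of $\widetilde W$ has a fixed point. Hence $W=\widetilde W$ is simply connected
  and rationally acyclic. Duality and universal coefficients give $H_2(W,M)\cong H^2(W)=0$, and the sequence of the pair gives $H_1(M)=0$.

  \emph{Step 4: closing up.} Suppose that $d>1$. By~\ref{Q2}, $M$ bounds a smooth compact simply connected manifold $N$ with form $\pm E_8$.
  Remove $M\times(2,\infty)$ from $Y'$ and attach $N$ smoothly. We obtain a closed quasiconformal four-manifold homeomorphic to $W\cup_MN$.
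  It is simply connected by van Kampen's theorem. Its second homology is $H_2(W)\oplus H_2(N)$, because $M$ is a homology sphere. As $H_2(W)$
  is finite, its intersection form is $\pm E_8$, contrary to~\ref{Q4}.
\end{proof}

Since nonconstant quasiregular maps are branched coverings, Theorems~\ref{thm1} and~\ref{thm2} recover the solution of
\cite[Problem~7.66]{BBH} for all $n\ge3$ obtained in \cite{KLT,Zh}.

\end{document}
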